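\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\even}{\mathrm{even}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tHam}{\widetilde{\mathrm{Ham}}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Quasi-morphisms at smooth points]
{Spectral quasi-morphisms at smooth points of big quantum cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fukaya, Oh, Ohta and Ono showed that a field factor of bulk-deformed quantum cohomology gives a Calabi quasi-morphism, and that the Lagrangian submanifolds which detect this factor are superheavy. We prove both statements, on an arbitrary closed symplectic manifold, for every local factor at which the spectrum of the big quantum cohomology ring is smooth. We also show that the quasi-morphism is locally constant on the smooth locus, even where field factors collide. On a compact toric manifold every local factor is smooth, for every bulk class. This solves a problem of these authors on degenerate critical points. For the factors detected by a monotone Lagrangian torus we prove that smoothness is also necessary.
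\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}

Let $(M,\omega)$ be a closed connected symplectic manifold, $\Lambda$ the universal Novikov field over $\C$, and $\Lambda_0$ its valuation ring. A bulk class $\fb\in H^{\even}(M;\Lambda_0)$ deforms both the quantum product and Hamiltonian Floer theory. We write $QH_\fb$ for the deformed ring and $\rho^\fb(\phi;a)$ for the spectral invariant of $\phi\in\tHam(M,\omega)$ and $a\in QH_\fb$, as constructed in \cite{FOOO1,U}. For an idempotent $e\ne0$ put
\[
\mu_e^\fb(\phi)=\vol(M)\lim_{k\to\infty}\rho^\fb(\phi^k;e)/k .
\]
A closed set $Y\subset M$ is \emph{$e$-heavy}, respectively \emph{$e$-superheavy}, if
\begin{equation}\label{heavy}
-\frac{\mu_e^\fb(\phi_H)}{\vol(M)}\le\int_0^1\max_YH_t\,dt,
\quad\text{respectively}\quad
-\frac{\mu_e^\fb(\phi_H)}{\vol(M)}\ge\int_0^1\min_YH_t\,dt,
\end{equation}
for all normalized Hamiltonians $H$. Allowing only autonomous $H$ gives the notions of Entov and Polterovich \cite{EP3}. All our statements hold for either version.

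The main theorem of Fukaya, Oh, Ohta and Ono \cite[Theorems 1.1 and 1.6]{FOOO1} concerns a relatively spin closed Lagrangian submanifold $L$ with a weak bounding cochain over $\fb$, and its closed-open map $i^*:QH_\fb\to HF(L;\Lambda)$. If $i^*(e)\neq0$, then $L$ is $e$-heavy. If in addition $eQH_\fb$ \emph{is a field}, then $\mu_e^\fb$ is a homogeneous Calabi quasi-morphism and $L$ is $e$-superheavy.

The field hypothesis goes back to Entov, Polterovich and McDuff \cite{EP1,EP2}. It serves to invert a class that pairs non-trivially with $e$, and in a general local factor such a class may be nilpotent. Factors which are not fields occur already on toric Fano manifolds \cite{OT}, at the degenerate critical points of the potential function. It is asked in \cite[Problem 25.2]{FOOO1} when such a critical point gives a quasi-morphism.

We replace the hypothesis on the factor by one on the way it varies with $\fb$. Let $h_1,\dots,h_N$ be a basis of $H^{\even}(M;\C)$ and let $R=\Lambda[[s_1,\dots,s_N]]$. The quantum product at $\fb+\sum s_kh_k$ makes $H^{\even}(M;R)$ a commutative $R$-algebra. A primitive idempotent $e\in QH_\fb$ lifts to a unique idempotent $e(s)$, and
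\[
\cA=e(s)H^{\even}(M;R)
\]
is a complete local ring, finite and free over $R$.

\begin{defn}
The pair $(\fb,e)$ is \emph{smooth} if $\cA$ is a regular local ring.
\end{defn}

This condition depends only on the product modulo $(s)^2$, that is, on the three- and four-point Gromov--Witten invariants with bulk $\fb$. A field factor is the case $\cA=R$.

\begin{thm}\label{main}
Let $(M,\omega)$ be any closed symplectic manifold and let $(\fb,e)$ be smooth.
\begin{enumerate}
\item We have
\begin{equation}\label{bounded}
\sup_{\phi\in\tHam(M,\omega)}\bigl(\rho^\fb(\phi;e)+\rho^\fb(\phi^{-1};e)\bigr)<\infty .
\end{equation}
\item $\mu_e^\fb$ is a homogeneous Calabi quasi-morphism.
\item Every $e$-heavy set is $e$-superheavy. In particular, a Lagrangian submanifold as above with $i^*(e)\ne0$ is $e$-superheavy.
\end{enumerate}
\end{thm}

Theorem \ref{main} is proved in Section \ref{sec:proof}. The next result, proved in Section \ref{sec:bulk}, describes the dependence on $\fb$. It applies to smooth pairs, and in particular to field factors.

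\begin{thm}\label{constant}
Let $e\in QH_\fb$ be a non-zero idempotent satisfying \eqref{bounded}. There is $\delta_0>0$ such that, whenever $\fb'-\fb\in T^{\delta_0}H^{\even}(M;\Lambda_0)$, the idempotent $e$ deforms to an idempotent $e'\in QH_{\fb'}$ of the same rank with the following property. For every non-zero idempotent $f\in e'QH_{\fb'}$, the difference $\rho^{\fb'}(\,\cdot\,;f)-\rho^\fb(\,\cdot\,;e)$ is bounded. In particular $\mu_f^{\fb'}=\mu_e^\fb$.
\end{thm}

So when a smooth factor splits into fields under a small change of $\fb$, all these fields give one and the same quasi-morphism, and it equals $\mu_e^\fb$.

For toric manifolds no hypothesis is left, and the answer to \cite[Problem 25.2]{FOOO1} is ``always''.

\begin{thm}\label{toric}
On a compact toric manifold every pair $(\fb,e)$ with $e$ primitive is smooth. Hence each critical point of the potential function, degenerate or not, gives a homogeneous Calabi quasi-morphism $\mu_e^\fb$. Moreover, for each $\fb$ the boundary depth of the Floer complex is bounded independently of the Hamiltonian.
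\end{thm}

For monotone tori the hypothesis of Theorem \ref{main} is optimal.

\begin{thm}\label{tori}
Let $L$ be a monotone Lagrangian torus in a closed monotone symplectic manifold, and let $y_0\in H^1(L;\C^*)$ be a critical point of its disc potential. Let $\fb=0$, and let $e$ be a primitive idempotent with $i^*(e)\neq0$ in $HF((L,y_0);\Lambda)$. The following are equivalent.
\begin{enumerate}
\item The critical point $y_0$ is isolated.
\item The pair $(0,e)$ is smooth.
\item $\mu_e^0$ is a homogeneous quasi-morphism.
\item $L$ is $e$-superheavy.
\end{enumerate}
\end{thm}

Theorems \ref{toric} and \ref{tori} are proved in Sections \ref{sec:toric} and \ref{sec:tori}.

\begin{rem}
\begin{enumerate}
\item The closest earlier result is \cite[Theorem 25.1]{FOOO1}, which says that the toric fiber of a degenerate critical point is superheavy. Evans and Lekili \cite{EL} and Smith \cite{Sm} observed that, in the monotone case, such factors behave like semisimple ones in the Fukaya category. Boundary depth was bounded under semisimplicity by Shelukhin \cite{Sh}, and on toric manifolds with a semisimple bulk deformation by Bai and Xu \cite{BX}.
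\item Regularity of big quantum cohomology was studied in \cite{CMPS,PS}. By \cite{PS}, all pairs $(0,e)$ are smooth on a coadjoint variety not of type $A$. Theorem \ref{main} therefore covers the non-reduced factors of $\mathrm{IG}(2,2n)$, of $\mathrm{OG}(2,2n)$ and of the coadjoint varieties of types $E$ and $F$.
\item Generic semisimplicity cannot replace smoothness. The cubic surface has semisimple bulk deformations, but it contains a monotone torus whose potential has a curve of critical points \cite[Section 24]{FOOO1}. We do not know whether smoothness is necessary for \eqref{bounded} in general.
\end{enumerate}
\end{rem}

The proof of Theorem \ref{main} runs as follows. In view of Poincar\'e duality, one would like an operator that leads from the socle of $eQH_\fb$ back to $e$ and changes the action by a bounded amount. Quantum multiplication cannot do this. We pass to a Floer-theoretic Koszul complex (Section \ref{sec:floer}). There the derivatives of the Floer differential with respect to the bulk class are operators of the required kind. The algebra behind this is collected in Section \ref{sec:algebra}. As in \cite{FOOO1}, we use the Kuranishi structures and CF-perturbations of \cite{FOOO3} throughout.

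\subsection{Notations and Conventions}

\begin{enumerate}
\item Let $\nu=-\mathfrak v_T$ on $\Lambda$. Our spaces are finite dimensional and $\Z_2$-graded. Each has a \emph{level} $\nu(\sum c_kv_k)=\max\nu(c_k)$ for some homogeneous basis $(v_k)$, and every subspace has an orthogonal complement \cite[Section 8.1]{FOOO1}. A multilinear map has \emph{shift} $\le c$ if the level of its value is at most $c$ plus the sum of the levels of its arguments. The quantum product has shift $\le0$.
\item The level of a homology class is the least level of a cycle representing it. A complex has \emph{boundary depth} $\le\beta$ if every boundary $w$ has a primitive of level $\le\nu(w)+\beta$. For two dual complexes with dual bases, homology classes satisfy
\begin{equation}\label{dual}
\nu(a')=\sup_{a\ne0}\bigl(\nu\langle a,a'\rangle-\nu(a)\bigr);
\end{equation}
see \cite[Section 15.2]{FOOO1}.
\item Hamiltonians are normalized, one-periodic and nondegenerate, and $\bar H(t,x)=-H(-t,x)$. We identify the homology of the bulk-deformed Floer complex $(CF(H),\partial)$ with $QH_\fb$ by the Piunikhin map $\mathcal P$. The level of $a$ in this complex is $\rho(H;a)=\rho^\fb(\phi_H;a)$. By \cite[Section 7]{FOOO1}, $\rho$ is $1$-Lipschitz for Hofer's norm, and
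\[
\rho(\id;a)=\nu(a),\qquad \rho(\phi\psi;aa')\le\rho(\phi;a)+\rho(\psi;a').
\]
\item We fix one Hamiltonian $G$, with all its auxiliary data, and put $1_G=\mathcal P(1)\in CF(G)$. The symbol $O(1)$ denotes a bound that is independent of the variable Hamiltonian $H$ and of its auxiliary data.
\end{enumerate}

\section{Algebraic preliminary}\label{sec:algebra}

Let $(\fb,e)$ be smooth. Put $A=\cA/(s)=eQH_\fb^{\even}$. Let $\fm$ be its maximal ideal, $r=\dim\fm/\fm^2$, and $\chi:A\to\Lambda$ the residue map.

\begin{lem}\label{odd}
We have $eQH_\fb=A$.
\end{lem}

\begin{proof}
We argue as in \cite{HMT}. The product of two elements of $e(s)H^{\rm odd}(M;R)$ has square zero, so it vanishes in the domain $\cA$. The Poincar\'e pairing is perfect on this summand and satisfies $\langle a,a'\rangle=\langle aa',1\rangle$. So the summand is zero.
\end{proof}

If $r=0$ we have a field factor, and \eqref{bounded} is proved in \cite[Section 16]{FOOO1}. So let $r\ge1$. We extend $\chi$ by zero on $(1-e)QH_\fb$. Add $1-e$ to each member of a minimal system of generators of $\fm$, and rescale. This gives
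\[
x_1,\dots,x_r\in H^{\even}(M;\Lambda_0)
\]
such that the $ex_i$ generate $\fm$ and each $x_i$ is invertible on $(1-e)QH_\fb$. The ideal of $QH_\fb$ generated by the $x_i$ is $\ker\chi$. Put $S=\Lambda[s_1,\dots,s_r]/(s)^2$.

\begin{lem}\label{presentation}
The kernel of $\Lambda[[X]]\to A$, $X_i\mapsto ex_i$, is generated by a regular sequence of polynomials $f_1,\dots,f_r$. There are even classes $a_1,\dots,a_r\in H^{\ge2}(M;\Lambda)$ such that, for the product over $S$ at $\fb+\sum s_ka_k$,
\begin{equation}\label{firstorder}
e(s)f_j(x)=\sum_ks_kc_{jk},\qquad c_{jk}\in A,\quad\chi(c_{jk})=\delta_{jk}.
\end{equation}
\end{lem}

\begin{proof}
The ring $A$ is the quotient of a regular ring by a regular sequence. So it is a complete intersection, and the kernel is generated by a regular sequence of length $r$ \cite[Section 2.3]{BH}. The kernel contains a power of $(X)$, so the generators may be truncated to polynomials. They lie in $(X)^2$ by minimality.

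Lift $f_j$ to an element $F_j=f_j-\sum_{k=1}^Ns_kC_{jk}$ of the kernel $I$ of $R[[X]]\to\cA$, $X_i\mapsto e(s)x_i$. Since $\cA$ is free over $R$, Nakayama's lemma shows that the $F_j$ generate $I$. Since $\cA$ is regular of dimension $N$, their linear parts are independent. Thus the $r\times N$ matrix $(C_{jk}(0))$ has rank $r$. The columns of a right inverse give the $a_k$. Their components in $H^0$ do not affect the product and may be dropped.
\end{proof}

Choose polynomials $g_{ji}$ with
\begin{equation}\label{difference}
f_j(X)-f_j(X')=\sum_ig_{ji}(X,X')(X_i-X_i').
\end{equation}
We use two classical facts \cite{T}, \cite[Section 2.3]{BH}. First,
\[
\Delta=e\det\bigl(g_{ji}(x,0)\bigr)
\]
spans the socle of $A$, so that $\Delta\ne0$ and $\fm\Delta=0$. Second, the Koszul homology of $x_1,\dots,x_r$ on $QH_\fb$ has dimension $2^r$. Indeed it equals $\mathrm{Tor}^{\Lambda[[X]]}(A,\Lambda)$, which is also computed by the Koszul resolution of $A$ on $f_1,\dots,f_r$.

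\section{A Koszul complex in Hamiltonian Floer theory}\label{sec:floer}

\subsection{Statement of the result}

Let $E$ be the exterior algebra over $\Lambda$ on odd variables $\eta_1,\dots,\eta_r$, with all monomials at level $0$, and put $\theta_i=\partial/\partial\eta_i$. We use three coefficient algebras $Q$, each with a bulk class and elements $v_i\in Q$:
\begin{itemize}
\item $Q=\Lambda$, with bulk $\fb$ and $v_i=0$;
\item $Q=S$, with bulk $\fb+\sum s_ka_k$ and $v_i=0$;
\item $Q=V$, a second copy of $A$, with bulk $\fb$ and $v_i=ex_i$.
\end{itemize}
Put $K_Q(H)=CF(H)\otimes E\otimes Q$. We omit the subscript when $Q=\Lambda$.

\begin{prop}\label{package}
\begin{enumerate}
\item $K_Q(H)$ has a $Q$-linear differential
\[
D=\partial+\sum_i(\widehat x_i-v_i)\theta_i+(\text{terms lowering the $\eta$-degree by at least $2$}).
\]
Here $\partial$ is the Floer differential for the given bulk class, and $\widehat x_i$ induces quantum multiplication by $x_i$ on Floer homology. For $Q=\Lambda$ the shift of $D$ is $\le0$. The differentials for $S$ and $V$ are $D+\sum s_k\xi_k$ and $D-\sum v_i\theta_i$, where $D$ is that of $K(H)$ and the $\xi_k$ have shift $O(1)$.
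\item Continuation maps identify the homologies of all $K_Q(H)$ with a single space $B_Q$. Chain maps $K_Q(H)\otimes K_Q(H')\to K_Q(H'')$ make $B_Q$ an associative algebra with unit $[1_G]$. Up to terms lowering the $\eta$-degree, these maps are the usual continuation maps and pants products, tensored with the identity and the product of $E$. They commute with the reductions $Q\to\Lambda$.
\item Put $H_1=H$, $H_0=G$, $H_{-1}=\bar H$. The following can be chosen with shift $O(1)$: the products $K(H_i)\otimes K(H_j)\to K(H_{i+j})$ for $|i+j|\le1$; a homotopy between the two triple products on $K(H)\otimes K(\bar H)\otimes K(H)$; and a homotopy on $K(H)$ between $w\mapsto w\cdot1_G$ and the identity.
\item For suitable auxiliary data, $K(\bar H)$ is the dual complex of $K(H)$, with the dual level. The induced pairing on $B$ does not depend on $H$.
\end{enumerate}
\end{prop}

Smoothness plays no role in this proposition. Without the variables $\eta_i$ it describes the ordinary Floer complexes. The proof is a variant of bulk deformation, in which the bulk form is allowed to depend on the position of the marked point in the domain.

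\subsection{Angle functions}

Let $\Sigma_k$ be the complement in $\C$ of $k$ real points, where $0\le k\le3$. The punctures are the inputs and $\infty$ is the output. Choose cylindrical coordinates $(\tau,t)$ on the ends so that $t=0$ points vertically upwards. Join each input to the output by an arc in the upper half plane which lies in $\{t=0\}$ on the ends.

An \emph{angle system} consists of smooth maps $t_1,\dots,t_k:\Sigma_k\to\R/\Z$ with the following properties. We have $t_p=t$ on the $p$-th input and on the output, and $t_p=0$ on the other inputs. Moreover, $t_p$ has winding number zero along every arc.

To construct $t_p$, take the angle around the $p$-th puncture. It has a real lift on the upper half plane, which we use to make it zero near the other punctures. Two choices of $t_p$ differ by a real function that vanishes on the ends. So angle systems form a contractible set, and they extend over families of domains.

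Suppose that the output of $\Sigma_{k'}$ is glued to the $q$-th input of $\Sigma_k$. We extend each angle function of $\Sigma_{k'}$ by $t_q$, and each $t_p$ with $p\ne q$ by zero. The glued arcs lie in the upper half plane, so the result is again an angle system.

\subsection{Proof of Proposition \ref{package}}

\emph{The operations.} Equip $\Sigma_k$ with an angle system, a family of almost complex structures, and a $C^\infty(M)$-valued one-form $\mathcal K$ which on each end is a given Hamiltonian times $dt$. Let $\mathcal M_\ell$ be the compactified space of solutions of $(du-X_{\mathcal K})^{0,1}=0$ with given asymptotic orbits and homotopy class, and with $\ell$ marked points $z_1,\dots,z_\ell$. We also use one-parameter families of such data, and Floer cylinders modulo translation, with $t_1=t$.

These spaces carry the Kuranishi structures and compatible CF-perturbations of \cite[Sections 6, 9, 11]{FOOO1}. The case $k=3$ does not appear there; its domain is stable and the construction is the one for $k=2$. (Chain-level genus zero operations are treated systematically, in another framework, in \cite{AGV}.) The normalized boundary of $\mathcal M_\ell$ consists of the fibers over the ends of the parameter interval and of the configurations broken along a periodic orbit, with the marked points distributed in all possible ways.

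The functions $t_p(z_j)$ extend to strongly smooth maps $\mathcal M_\ell\to\R/\Z$ compatible with this description. A point on a tree of sphere bubbles is given the position of the root of the tree. On a broken-off cylinder $t_p$ is $t$ or $0$, as on the corresponding end.

Write $\fb=\fb_0+\fb_2+\fb_+$ as in \cite[Section 5]{FOOO1}, and represent cohomology classes by closed forms in a linear way. Take $k$ sets $\theta^p=(\theta_1^p,\dots,\theta_r^p)$ of odd variables, and put
\[
\Omega=\fb_++\sum_js_ja_j+\sum_{p,i}\theta_i^p\,dt_p\wedge x_i .
\]
This is a closed form on $\Sigma_k\times M$ of even total parity. As matrix coefficients of our operations we take
\[
\sum_{\ell\ge0}\frac1{\ell!}\int_{\mathcal M_\ell}\bigwedge_{j=1}^{\ell}(z_j,u(z_j))^*\Omega ,
\]
with the usual weights given by $\omega$ and $\fb_2$. For $s=\theta=0$ this is the definition of \cite{FOOO1}. The new variables are nilpotent, so the new terms of $\Omega$ occur a bounded number of times. They therefore affect neither the convergence nor the passage, made as in \cite{FOOO1}, from finite energy cut-offs to the limit.

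Let $\partial_\theta$ be the operator given by Floer cylinders. The form $\Omega$ restricts to the form of the cylinder with variables $\theta^p$ on the $p$-th input, and with variables $\theta^1+\dots+\theta^k$ on the output. In a family we take $dt_p$ on the total space; it is closed and has the same restrictions to the ends. Stokes' formula and the composition formula \cite[Part 7]{FOOO1} now give the following. We have $\partial_\theta^2=0$. The surface $\Sigma_k$ gives a chain map from the tensor product of the input complexes, with differentials $\partial_{\theta^p}$, to the output complex with differential $\partial_{\theta^1+\dots+\theta^k}$. Families give homotopies, and gluing corresponds to composition up to homotopy.

Let $\theta_i^p$ act on $E^{\otimes k}$ as $\partial/\partial\eta_i$ in the $p$-th factor. By the Leibniz rule, the multiplication $E^{\otimes k}\to E$ intertwines $\sum_p\theta_i^p$ with $\theta_i$. So we obtain differentials, operations and homotopies on the complexes $K_S$, and on $K$ by setting $s=0$. For the same reason they remain chain maps and homotopies when we tensor with $V$ and subtract $\sum v_i\theta_i$ from all differentials.

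\smallskip
\emph{Proof of} (1). It remains to identify the coefficient $\widehat x_i$ of $\theta_i$ in $\partial_\theta$. The map $\mathcal P$ is defined by planes with a constraint at the origin. In these planes insert, at one further marked point, the form $\alpha\wedge x_i$, where $\alpha$ is a one-form on $\C$ equal to $dt$ on the end. By Stokes' formula, $\widehat x_i\mathcal P$ is homotopic to the operator obtained by inserting $d\alpha\wedge x_i$, up to a universal sign which we absorb in $\theta_i$. Since $\int d\alpha=1$, this operator is an average of operators with $x_i$ inserted at a fixed point of $\C$. Moving that point to the origin gives a homotopy to $a\mapsto\mathcal P(x_ia)$.

\smallskip
\emph{Proof of} (2). Let $\Phi$ be the operation of $\Sigma_1$ with translation invariant data. Solutions of zero energy are trivial cylinders. On them $\Omega$ is pulled back from a circle, so they contribute only for $\ell=0$. Hence, for $Q=\Lambda$, the map $\Phi$ is the identity plus a map of negative shift, and it has an inverse of shift $0$. Gluing gives a homotopy of shift $\le0$ from $\Phi^2$ to $\Phi$, hence one from $\Phi$ to the identity. For the other $Q$ the map $\Phi$ is invertible by nilpotence, and so again homotopic to the identity.

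Any two choices of data on $\Sigma_k$ with the same ends are joined by a path. This applies to the two gluings of two copies of $\Sigma_2$, and to the gluings with $\Sigma_0$ and $\Sigma_1$. These homotopies give (2).

\smallskip
\emph{Proof of} (3). Suppose that the $p$-th input carries $H_{n_p}$ and the output carries $H_{\sum n_p}$. Put $\vartheta=\sum n_pt_p$ and take
\[
\mathcal K=H(\vartheta,\cdot)\,d\vartheta .
\]
This connection is pulled back from the circle, so it is flat. It equals $H\,dt$ on the ends with label $1$ and $\bar H\,dt$ on those with label $-1$. It vanishes on the ends with label $0$, and there we add a cut-off of $G\,dt$. The shift of an operation is at most the integral over the domain of the uniform norm of the curvature. Each cut-off contributes at most $\max|G|$ to this integral.

Glued connections have the same form, except that a cut-off of $G\,dt$ is also present on a neck with label $0$. In the required families we first scale this term to zero, and then vary the domain and the angle system. The number of cut-offs stays bounded, which proves (3).

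\smallskip
\emph{Proof of} (4). As in \cite[Section 15.3]{FOOO1}, the map $(\tau,t)\mapsto(-\tau,-t)$ identifies the cylinders for $H$ with those for $\bar H$. It reverses $dt$, so $\partial_\theta$ for $\bar H$ is the transpose of $\partial_{-\theta}$ for $H$. Pair two elements of $E$ by the top coefficient of their product. Then $\theta_i$ is skew-adjoint, so $K(\bar H)$ is dual to $K(H)$. The same reflection shows that the transpose of a continuation map is a continuation map. Hence the pairing on $B$ is independent of $H$. \qed

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The algebra $B$}

The inclusion of the part of $\eta$-degree $0$ and the coefficient of $\eta_1\cdots\eta_r$ are chain maps. They induce $\iota:QH_\fb\to B$ and $\pi:B\to QH_\fb$. For a Floer cycle $w$ we have $D(w\eta_i)=\pm\widehat x_iw$. So $\iota$ vanishes on $\ker\chi$, and
\begin{equation}\label{iota}
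\iota(a)=\chi(a)\,1 .
\end{equation}
The $\xi_k$ are odd chain maps of $K(H)$. On homology they are the components of the connecting homomorphism of
\[
0\to K(H)\otimes(s)\to K_S(H)\to K(H)\to0 .
\]
By Proposition \ref{package} (2) they induce derivations of $B$ which do not depend on $H$.

\begin{lem}\label{structure}
There are odd elements $\varepsilon_1,\dots,\varepsilon_r\in B$ such that
\[
\xi_k\varepsilon_j=\delta_{jk}\,1,\qquad \pi(\varepsilon_1\cdots\varepsilon_r)=\Delta .
\]
Their ordered monomials $\varepsilon_I$, $I\subset\{1,\dots,r\}$, form a basis of $B$. The map $B_V\to B$ is surjective.
\end{lem}

\begin{proof}
For each of the three algebras $Q$, choose even cycles $w_{ji}\in CF(G)\otimes Q$ representing $e\,g_{ji}(x,v)$, with $e(s)$ in place of $e$ if $Q=S$. By \eqref{difference}, the chain $D(\sum_iw_{ji}\eta_i)$ is a Floer cycle representing $e\,(f_j(x)-f_j(v))$.

For $Q=\Lambda$ and $Q=V$ this class is zero. So there is a cycle $\sum_iw_{ji}\eta_i-w_j$, where $w_j$ has $\eta$-degree $0$. For $Q=\Lambda$ let $\varepsilon_j$ be its class. Other choices change $\varepsilon_j$ by the image under $\iota$ of an odd class, which is zero by \eqref{iota}. Hence $\varepsilon_j$ lifts to $B_V$.

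For $Q=S$, formula \eqref{firstorder} lets us choose $w_j$ so that the differential of $\sum_iw_{ji}\eta_i-w_j$ is $\sum_ks_k\widetilde c_{jk}$, where $\widetilde c_{jk}$ is a Floer cycle representing $c_{jk}$. Therefore $\xi_k\varepsilon_j=\iota(c_{jk})=\delta_{jk}\,1$.

By Proposition \ref{package} (2), $\pi(\varepsilon_1\cdots\varepsilon_r)=e\det(g_{ji}(x,0))=\Delta$. In particular $1\ne0$ in $B$. Consider a non-trivial linear combination of the $\varepsilon_I$, and let $I$ be maximal among the sets that occur. Applying the $\xi_k$ with $k\in I$ gives a non-zero multiple of $1$. So the $\varepsilon_I$ are independent.

The spectral sequence of the filtration by $\eta$-degree has the Koszul homology of Section \ref{sec:algebra} as its second page. Thus $\dim B\le2^r$, and the $\varepsilon_I$ are a basis. They all lift to the algebra $B_V$.
\end{proof}

\subsection{Estimates on the Koszul complex}

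Give $B$ the level $\nu$ of the basis $(\varepsilon_I)$. Let $\lambda(H;a)$ be the level of $a\in B$ in the complex $K(H)$, and put $\lambda(H)=\lambda(H;1)$.

\begin{lem}\label{levels}
We have $|\lambda(H;a)-\nu(a)-\lambda(H)|\le O(1)$ for all $a\neq0$, and $\lambda(H)+\lambda(\bar H)\le O(1)$.
\end{lem}

\begin{proof}
The endomorphisms $\Psi$ of $B$ with $\lambda(H;\Psi a)\le\lambda(H;a)+O(1)$ for all $a$ form a subalgebra of $\mathrm{End}_\Lambda B$. By Proposition \ref{package} (1) and (3), it contains the $\xi_k$ and the left multiplications. A non-zero subspace invariant under these operators contains $1$, by the proof of Lemma \ref{structure}, and so equals $B$.

Since $\Lambda$ is algebraically closed, Burnside's theorem shows that the subalgebra is all of $\mathrm{End}_\Lambda B$. The matrix units sending $\varepsilon_I$ to $1$ and $1$ to $\varepsilon_I$ give the first assertion. Then \eqref{dual} and Proposition \ref{package} (4) give
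\[
\lambda(\bar H)=\sup_{a\ne0}\bigl(\nu\langle a,1\rangle-\lambda(H;a)\bigr)\le-\lambda(H)+O(1).\qedhere
\]
\end{proof}

The next argument is that of Kislev and Shelukhin \cite{KS}.

\begin{lem}\label{depth}
The boundary depth of $K(H)$ is $O(1)$.
\end{lem}

\begin{proof}
Choose cycles $y\in K(H)$ and $z\in K(\bar H)$ representing $1$, with $\nu(y)+\nu(z)\le O(1)$. The fixed complex $K(G)$ has finite boundary depth. So $zy-1_G$ has a primitive of level $O(1)$.

Let $w\in K(H)$ be a boundary. Then $wz\in K(G)$ is a boundary, so $wz=Dq$ with $\nu(q)\le\nu(w)+\nu(z)+O(1)$. By Proposition \ref{package} (3), consecutive terms of
\[
w,\qquad w\cdot1_G,\qquad w(zy),\qquad(wz)y=D(qy),\qquad0
\]
differ by boundaries of chains of level $\le\nu(w)+O(1)$.
\end{proof}

\subsection{Return to the Floer complex}

\begin{lem}\label{unit}
For each $H$ there is $u\in e+\fm$ with $\rho(H;u)\le\lambda(H)+O(1)$.
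\end{lem}

\begin{proof}
We first show that every cycle of $K(H)$ lifts to a cycle of $K_V(H)$ with a loss of level $O(1)$. Choose ideals $V=I_0\supset I_1\supset\dots\supset I_d=0$ with one-dimensional quotients, and a basis of $V$ adapted to them. We have exact sequences
\[
0\to K(H)\otimes I_k/I_{k+1}\to K_V(H)/I_{k+1}\to K_V(H)/I_k\to0 .
\]
By induction on $k$, the lifts of the $\varepsilon_I$ to $B_V$ generate the homology of $K_V(H)/I_k$ as a $V$-module. So all connecting homomorphisms vanish.

Now take a cycle modulo $I_k$ and lift it to a chain modulo $I_{k+1}$ by means of the basis. The differential of this chain is a boundary in the subcomplex $K(H)\otimes I_k/I_{k+1}$. By Lemma \ref{depth} we can correct the chain to a cycle, with a loss of level $O(1)$. After $d-1$ such steps we have the required lift.

By Lemma \ref{levels} we thus find a cycle $Z\in K_V(H)$ of level $\le\lambda(H)+O(1)$ whose reduction represents $\varepsilon_1\cdots\varepsilon_r$. Its top coefficient is a cycle in $CF(H)\otimes V$, with some class $\Theta\in QH_\fb\otimes V$. The part of $\eta$-degree $r-1$ of the equation $DZ=0$ says that
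\[
(x_i\otimes1-1\otimes v_i)\Theta=0\qquad(i=1,\dots,r).
\]
Since $v_i$ is nilpotent and $x_i$ is invertible on $(1-e)QH_\fb$, we have $\Theta\in A\otimes V$. Regard $\Theta$ as a map $V^*\to A$. The equations say that it is $A$-linear, and $\Theta(\chi)=\pi(\varepsilon_1\cdots\varepsilon_r)=\Delta$.

Fix $\kappa\in V^*$ with $\kappa(\Delta)=1$, so that $\Delta\kappa=\chi$. Put $u=\Theta(\kappa)$. Then $\Delta u=\Theta(\chi)=\Delta$, hence $\chi(u)=1$. Applying $\id\otimes\kappa$ to the top coefficient of $Z$ gives a cycle of class $u$ and level $\le\lambda(H)+O(1)$.
\end{proof}

\subsection{Wrap-up of the proof}

Apply Lemma \ref{unit} to $H$ and $\bar H$, and use Lemma \ref{levels} and Hofer continuity. We obtain a constant $C$ and, for each $\phi\in\tHam(M,\omega)$, elements $u_\phi,u'_\phi\in e+\fm$ with
\begin{equation}\label{units}
\rho(\phi;u_\phi)+\rho(\phi^{-1};u'_\phi)\le C .
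\end{equation}
After enlarging $C$ we may take $u_\phi=u'_\phi=e$ whenever $\phi$ has Hofer norm $\le1$. It remains to bound the nilpotent parts of $u_\phi$ and $u'_\phi$.

The triangle inequality and \eqref{units} give
\[
\nu(u_\phi u'_\phi)\le C,\qquad
\nu(u_\phi u_\psi u'_{\phi\psi})+\nu(u'_\phi u'_\psi u_{\phi\psi})\le3C .
\]
The level is bounded below on $e+\fm$, because $\chi=1$ there. So $\nu(u_\phi u_\psi u'_{\phi\psi})$ is bounded above. The maps $\log:e+\fm\to\fm$ and $\exp:\fm\to e+\fm$ are given by fixed polynomials, so they preserve boundedness of the level from above. Hence there is $c$ such that
\[
\log u_\phi+\log u'_\phi\quad\text{and}\quad\log u_\phi+\log u_\psi+\log u'_{\phi\psi}
\]
always lie in $\fm_c=\{a\in\fm:\nu(a)\le c\}$.

The level is non-Archimedean, so $\fm_c$ is an additive \emph{subgroup}. Therefore $\phi\mapsto\log u_\phi$ defines a homomorphism $\tHam(M,\omega)\to\fm/\fm_c$. It vanishes on the elements of Hofer norm $\le1$, and these generate the group. So $\log u_\phi$ and $\log u'_\phi$ lie in $\fm_c$ for all $\phi$, and the inverses of $u_\phi$ and $u'_\phi$ in $A$ have bounded level. We have $\rho(\phi;e)\le\rho(\phi;u_\phi)+\nu(u_\phi^{-1})$, and similarly for $\phi^{-1}$. Thus \eqref{units} implies \eqref{bounded}.

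From \eqref{bounded} we get a constant $C'$ with
\[
\rho(\phi;e)+\rho(\psi;e)\ge\rho(\phi\psi;e)\ge\rho(\phi;e)-\rho(\psi^{-1};e)\ge\rho(\phi;e)+\rho(\psi;e)-C' .
\]
So $\rho(\,\cdot\,;e)$ is a quasi-morphism, and $\mu_e^\fb/\vol(M)$ is its homogenization. The Calabi property holds for every idempotent by \cite[Theorem 14.1]{FOOO1}. This proves (2). Finally, since $\mu_e^\fb(\phi^{-1})=-\mu_e^\fb(\phi)$, the first inequality in \eqref{heavy} for $\bar H$ is the second one for $H$. Together with \cite[Theorem 1.6]{FOOO1} this proves (3). \qed

\section{Dependence on the bulk class}\label{sec:bulk}

In this section $e$ is any non-zero idempotent satisfying \eqref{bounded}, and no variables $\eta_i$ are used. Let $P:CF(H)\to CF(H)$ be right multiplication by the cycle $\mathcal P(e)\in CF(G)$.

\begin{lem}\label{edepth}
If $w\in CF(H)$ is a boundary, then $Pw$ has a primitive of level $\le\nu(w)+O(1)$. The mapping cone of $1-P$ has boundary depth $O(1)$.
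\end{lem}

\begin{proof}
For the first assertion, repeat the proof of Lemma \ref{depth}, starting from $w\cdot\mathcal P(e)$ and with $y,z$ representing $e$.

The differential of the cone is $d(p,q)=(\partial p+(1-P)q,-\partial q)$. A cycle $(p,q)$ differs from $(Pp,Pq)$ by $d(0,p)$. So, in looking for a primitive, we may apply $P$ a bounded number of times.

Let $(p,q)$ be a boundary. Then $q$ is a $\partial$-boundary, and the first assertion reduces us to a boundary of the form $(p_1,0)$. The class of $p_1$ lies in $(1-e)QH_\fb$, so $Pp_1$ is a $\partial$-boundary. The first assertion now gives a primitive of $(P^2p_1,0)$ of the required level.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
Let $\nu(\fb'-\fb)\le-\delta<0$, and mark the objects defined by $\fb'$ with a prime. In this proof $O(1)$ is also independent of $\fb'$ and $\delta$. We use the same perturbed moduli spaces for $\fb$ and $\fb'$. The integrands agree modulo $T^\delta$. So if the energy estimate bounds the shift of an operation by $c$, then the difference of its two versions has shift $\le c-\delta$.

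For the primed product, $e^2-e$ has level $\le-\delta+O(1)$. For large $\delta$ the iteration $a\mapsto3a^2-2a^3$, started at $e$, therefore converges to an idempotent $e'$ with $\nu(e'-e)\le-\delta+O(1)$. The traces of multiplication by $e$ and by $e'$ are integers whose difference has negative level. So they are equal, and $\dim eQH_\fb=\dim e'QH_{\fb'}$. Let $P'$ be multiplication by $\mathcal P'(e')$. The cones of $1-P$ and $1-P'$ then have homologies of equal dimension, so their differentials $d$ and $d'$ have equal rank.

\smallskip
\emph{Step 1: deforming a cycle.} Take a cycle $y\in CF(H)$ of class $e$ and level $\rho^\fb(H;e)$, and put $q_H=Py$. By Lemma \ref{edepth} applied to $(1-P)y$, there is a $d$-cycle $\zeta=(p,q_H)$ of level $\le\rho^\fb(H;e)+O(1)$.

Let $W$ be a graded orthogonal complement of $\ker d$. On $W$ we have $\nu(dw)\ge\nu(w)-O(1)$ by Lemma \ref{edepth}. For large $\delta$ the same holds for $d'$. Since the ranks agree, $d'W=\operatorname{im}d'$. So $d'\zeta=d'w$ for some $w\in W$ with $\nu(w)\le\nu(\zeta)-\delta+O(1)$. The second component $q'_H$ of $\zeta-w$ is a $\partial'$-cycle. Its class $U_H$ lies in $e'QH_{\fb'}^{\even}$, and
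\begin{equation}\label{close}
\nu(q_H)\le\rho^\fb(H;e)+O(1),\qquad\nu(q'_H-q_H)\le\rho^\fb(H;e)-\delta+O(1).
\end{equation}

\smallskip
\emph{Step 2: locating its class.} The set
\[
\Gamma=\{u\in e'QH_{\fb'}^{\even}:\nu(u-e')<0\}
\]
is a multiplicative group with unit $e'$. Let $F$ be a Hamiltonian with $|F-H|\le1$. Continue $q_H$ to $CF(F)$ and multiply by $q_{\bar F}$. By \eqref{bounded} and \eqref{close}, the result is a cycle in $CF(G)$ of class $e$ and level $O(1)$, and its primed version differs from it by a chain of level $\le-\delta+O(1)$. Applying the inverse Piunikhin maps \cite[Section 26]{FOOO1}, we get
\[
\nu(U_HU_{\bar F}-e')\le-\delta+O(1).
\]
So $U_HU_{\bar F}\in\Gamma$ once $\delta\ge\delta_0$, where $\delta_0$ does not depend on $H$ or $F$. The same holds for $U_FU_{\bar F}$, and hence $U_H\in\Gamma U_F$. Applying the inverse Piunikhin maps to $q_G$ and $q'_G$ shows likewise that $U_G\in\Gamma$. Every $H$ is joined to $G$ by finitely many steps of size $\le1$. Hence $U_H\in\Gamma$ for all $H$.

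\smallskip
\emph{Step 3: conclusion.} Let $f\in e'QH_{\fb'}$ be a non-zero idempotent. Multiplying $U_H$ by $fU_H^{-1}$, we find a constant $C_f$ with $\rho^{\fb'}(H;f)\le\rho^\fb(H;e)+C_f$ for all $H$. Using this for $\bar H$, we obtain
\[
\rho^{\fb'}(H;f)\ge\nu(f)-\rho^{\fb'}(\bar H;f)\ge\nu(f)-\rho^\fb(\bar H;e)-C_f .
\]
By \eqref{bounded} the right hand side is at least $\rho^\fb(H;e)$ minus a constant. Hofer continuity extends both bounds to all of $\tHam(M,\omega)$.
\end{proof}

\section{Toric manifolds}\label{sec:toric}

\begin{lem}\label{versal}
Let $W\in\Lambda[[z_1,\dots,z_n]]$ have a critical point at $0$, and suppose that $g_1,\dots,g_N$ span $J=\Lambda[[z]]/(\partial_zW)$. Then the $n$ series $\partial_{z_i}(W+\sum s_kg_k)$ have linearly independent linear parts in $(z,s)$.
\end{lem}

\begin{proof}
A relation is a vector $v$ in the kernel of the Hessian of $W$ such that $\partial_vg_k(0)=0$ for all $k$. The functional $h\mapsto\partial_vh(0)$ then vanishes on the ideal $(\partial_zW)$ and on the $g_k$. So it is zero, and $v=0$.
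\end{proof}

Let $M$ be a compact toric manifold, and let $\mathfrak{PO}(w,y)$ be its potential function, where $w$ is the bulk class. Its Jacobian ring $\mathrm{Jac}_w$ is the quotient of a completion of $\Lambda[y^{\pm1}]$ by the closure of the ideal generated by the $\partial_{y_i}\mathfrak{PO}(w,\cdot)$. We use the following theorem \cite[Theorem 1.1.1, Proposition 1.2.16]{FOOO2}, reviewed in \cite[Section 20.4]{FOOO1}. For every $w\in H^{\even}(M;\Lambda_0)$, the map $a\mapsto\partial_a\mathfrak{PO}(w,\cdot)$ is a ring isomorphism $QH_w\to\mathrm{Jac}_w$, and the local factors of this ring correspond to the critical points.

\begin{proof}[Proof of Theorem \ref{toric}]
Let $e\in QH_\fb$ correspond to the critical point $y_0$. Put $z=y-y_0$ and $W=\mathfrak{PO}(\fb,y_0+z)$, and let $J$ be as in Lemma \ref{versal}. Laurent polynomials are dense in the completion, and jets at $y_0$ are continuous on it. So $\mathrm{Jac}_\fb/(z)^k\cong J/(z)^k$ for all $k$. Since $\mathrm{Jac}_\fb$ is finite dimensional, it follows that $eQH_\fb\cong J$.

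The potential function and the structure constants of the quantum product are convergent power series on a small polydisc around $(\fb,y_0)$. Let $Z$ be the analytic subspace of this polydisc defined by $\partial_y\mathfrak{PO}=0$. The functions $\partial_{h_k}\mathfrak{PO}(\fb,\cdot)$ span $J$. So by Lemma \ref{versal}, $Z$ is smooth of dimension $N$ at $(\fb,y_0)$.

By the theorem quoted above, $a\mapsto\partial_a\mathfrak{PO}(w,y)$ is a character of $QH_w$ at every point $(w,y)\in Z$. The space $Z$ is reduced at $(\fb,y_0)$, so the identities expressing this hold in its local ring, by the Nullstellensatz. We obtain a homomorphism of $R$-algebras from $\cA$ to the completed local ring $\widehat{\mathcal O}_Z$. Modulo $(s)$ it is the isomorphism $eQH_\fb\cong J$, so it is surjective. The ring $\widehat{\mathcal O}_Z$ is regular of dimension $N$ and finite over $R$, hence free of rank $\dim J$. This is also the rank of $\cA$. Therefore $\cA\cong\widehat{\mathcal O}_Z$, and $(\fb,e)$ is smooth.

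Theorem \ref{main} now applies to all primitive idempotents. The sum of their operators $P$ is multiplication by $1_G$. So Lemma \ref{edepth} and Proposition \ref{package} (3) bound the boundary depth.
\end{proof}

\section{Monotone Lagrangian tori}\label{sec:tori}

Let $L$ be a monotone torus of dimension $n$, with disc potential $W(y)$. As usual we identify its de Rham Floer theory with the classical monotone one. We use the following results.
\begin{enumerate}
\item[(a)] The Floer complex of $(L,y)$ has a model on $H^*(L;\Lambda)$ in which the differential, the product and the closed-open map $i_y^*$ are Laurent polynomials in $y$. The differential vanishes at the critical points of $W$. See \cite{Sm} and the references there.
\item[(b)] Let $y_0$ be an isolated critical point, with local Jacobian algebra $J$. Then the Floer cohomology with coefficients in the local ring of $y_0$ is $J$, generated by the unit, and the closed-open map identifies a local factor of $QH_0$ with $J$. This is contained in the main theorem of Smith \cite{Sm}. The same holds for the completed local ring, by flatness.
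\item[(c)] The closed-open map is a unital ring homomorphism for all bulk classes and weak bounding cochains \cite{AFOOO}. This is a consequence of identities between multilinear operators, so the classes and cochains may depend on formal parameters.
\item[(d)] Suppose that $y\in(\Lambda^*)^n$ has a small valuation vector $v$. Then substituting $y$ in (a) gives the Floer complex and the closed-open map of the nearby torus $L_v$ of flux $v$, with holonomy $T^{-v}y$. This is Fukaya's trick \cite{F}: one transports the almost complex structure, and with it all moduli spaces, by a $C^1$-small diffeomorphism taking $L$ to $L_v$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{tori}]
The implications $(2)\Rightarrow(3)\Rightarrow(4)$ were proved in Section \ref{sec:proof}.

\smallskip
$(4)\Rightarrow(1)$. Suppose that $y_0$ lies on an irreducible curve $C\subset(\C^*)^n$ of critical points. By (a), multiplication by $i_y^*(e)$ is an idempotent matrix whose entries are regular functions on $C$, with coefficients in $\Lambda$. Its trace is a constant integer, so $i_y^*(e)\ne0$ for all $y\in C(\Lambda)$.

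Some coordinate has a zero or a pole at a puncture of the normalization of $C$. Substitute $T^\epsilon$ for a local parameter at this puncture, with $\epsilon>0$ small. This gives a point of $C(\Lambda)$ whose valuation vector $v$ is small and non-zero. By (d) and \cite[Theorem 1.6]{FOOO1}, the torus $L_v$ is $e$-heavy. It is disjoint from $L$. A superheavy set meets every heavy set \cite{EP3}, so $L$ is not $e$-superheavy.

\smallskip
$(1)\Rightarrow(2)$. The unit of the factor in (b) is sent to the unit of $HF((L,y_0);\Lambda)$. So all other primitive idempotents are sent to zero, and this factor is $eQH_0$.

Write $y=y_0\exp z$ and regard $z$ as a class in $H^1(L;\Lambda[[z]])$. It is a weak bounding cochain with potential $W$. Over $S_N=R/(s)^2$, the bulk class $\sum s_kh_k$ adds the term $\sum s_ki^*(h_k)$ to its curvature. By (b) we can write $i^*(h_k)=g_k\cdot1-\fm_1(c_k)$, where $\fm_1$ is the Floer differential, the $c_k$ are odd, and the $g_k$ span $J$. Then $z+\sum s_kc_k$ is a weak bounding cochain for this bulk class, with potential $W_s=W+\sum s_kg_k$.

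Let $HF_s$ be its Floer cohomology over $S_N[[z]]$. At $s=0$ the cohomology is purely even. The long exact sequence therefore shows that $HF_s$ is generated by the unit, reduces to $J$ modulo $(s)$, and has dimension $(N+1)\dim J$. Differentiating the Maurer--Cartan equation in $z_i$ shows that $\partial_{z_i}W_s\cdot1$ is exact. So there is a surjection
\[
S_N[[z]]/(\partial_zW_s)\longrightarrow HF_s .
\]
Its source has dimension at most $(N+1)\dim J$, so it is an isomorphism.

By (c), the closed-open map is a ring homomorphism $\cA/(s)^2\to HF_s$. It is bijective modulo $(s)$, and both sides have the same dimension, so it is an isomorphism too. By Lemma \ref{versal}, the cotangent space of $\cA$ has dimension $N$. Since $\dim\cA=N$, the ring $\cA$ is regular.
\end{proof}

\begin{thebibliography}{AFOOO}

\bibitem[AFOOO]{AFOOO} M. Abouzaid, K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Quantum cohomology and split generation in Lagrangian Floer theory}, arXiv:2606.12257.

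\bibitem[AGV]{AGV} M. Abouzaid, Y. Groman and U. Varolgunes, \emph{Framed $E_2$ structures in Floer theory}, arXiv:2210.11027.

\bibitem[BX]{BX} S. Bai and G. Xu, \emph{Franks' dichotomy for toric manifolds, Hofer--Zehnder conjecture, and gauged linear sigma model}, arXiv:2309.07991.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[CMPS]{CMPS} J. A. Cruz Morales, A. Mellit, N. Perrin and M. Smirnov, \emph{On quantum cohomology of Grassmannians of isotropic lines, unfoldings of $A_n$-singularities, and Lefschetz exceptional collections}, with an appendix by A. Kuznetsov, Ann. Inst. Fourier 69 (2019).

\bibitem[EP1]{EP1} M. Entov and L. Polterovich, \emph{Calabi quasimorphism and quantum homology}, Int. Math. Res. Not. (2003).

\bibitem[EP2]{EP2} M. Entov and L. Polterovich, \emph{Symplectic quasi-states and semi-simplicity of quantum homology}, Contemp. Math. 460 (2008).

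\bibitem[EP3]{EP3} M. Entov and L. Polterovich, \emph{Rigid subsets of symplectic manifolds}, Compos. Math. 145 (2009).

\bibitem[EL]{EL} J. D. Evans and Y. Lekili, \emph{Generating the Fukaya categories of Hamiltonian $G$-manifolds}, J. Amer. Math. Soc. 32 (2019).

\bibitem[F]{F} K. Fukaya, \emph{Cyclic symmetry and adic convergence in Lagrangian Floer theory}, Kyoto J. Math. 50 (2010).

\bibitem[FOOO1]{FOOO1} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Spectral invariants with bulk, quasi-morphisms and Lagrangian Floer theory}, Mem. Amer. Math. Soc. 260 (2019); arXiv:1105.5123, whose numbering we follow.

\bibitem[FOOO2]{FOOO2} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian Floer theory and mirror symmetry on compact toric manifolds}, Ast\'erisque 376 (2016).

\bibitem[FOOO3]{FOOO3} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Kuranishi structures and virtual fundamental chains}, Springer, 2020.

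\bibitem[HMT]{HMT} C. Hertling, Yu. Manin and C. Teleman, \emph{An update on semisimple quantum cohomology and $F$-manifolds}, Proc. Steklov Inst. Math. 264 (2009).

\bibitem[KS]{KS} A. Kislev and E. Shelukhin, \emph{Bounds on spectral norms and barcodes}, Geom. Topol. 25 (2021).

\bibitem[OT]{OT} Y. Ostrover and I. Tyomkin, \emph{On the quantum homology algebra of toric Fano manifolds}, Selecta Math. 15 (2009).

\bibitem[PS]{PS} N. Perrin and M. Smirnov, \emph{On the big quantum cohomology of coadjoint varieties}, arXiv:2112.12436.

\bibitem[Sh]{Sh} E. Shelukhin, \emph{On the Hofer--Zehnder conjecture}, Ann. of Math. 195 (2022).

\bibitem[Sm]{Sm} J. Smith, \emph{Quantum cohomology and Fukaya summands from monotone Lagrangian tori}, arXiv:2409.07922.

\bibitem[T]{T} J. Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957).

\bibitem[U]{U} M. Usher, \emph{Deformed Hamiltonian Floer theory, capacity estimates, and Calabi quasimorphisms}, Geom. Topol. 15 (2011).

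\end{thebibliography}

\end{document}
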